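\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue,urlcolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cR}{\mathcal R}
\newcommand{\whdelta}{\widehat{\delta}}

\allowdisplaybreaks

\title{Fractional Triangle Decompositions at Partite Minimum Degree \(19n/25\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that partite minimum degree \(19n/25=0.76n\) forces a fractional
triangle decomposition in a triangle-divisible tripartite graph with three
classes of size \(n\).  The best previous bound was \(0.769n\), and the
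conjectured one is \(0.75n\).  It follows that, for each fixed
\(\varepsilon<0.24\), all large \(\varepsilon\)-dense partial Latin squares
can be completed.  The fractional result holds for every \(n\).  We normalize
a Farkas dual weighting by a minimum-weight packing of directed cycles, spread
weight uniformly over the triangles on the cycle edges, and repair the
resulting deficits with triangles through the vertices that the cycles miss.
\end{abstract}

\section{Introduction}

Call a partial Latin square of order \(n\) \emph{\(\varepsilon\)-dense} if no
row, column or symbol is used by more than \(\varepsilon n\) filled cells.  A
conjecture of Daykin and H\"aggkvist~\cite{DaykinHaggkvist} asserts that
density \(1/4\) guarantees a completion.  By a construction of
Wanless~\cite{Wanless}, no larger constant does.

Filled cells correspond to edge-disjoint triangles of \(K_{n,n,n}\), and a
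completion splits the remaining edges into triangles.  Barber, K\"uhn, Lo,
Osthus and Taylor~\cite{BKLOT} reduced the asymptotic problem to a fractional
one for dense tripartite graphs.  Along this route, Bowditch and
Dukes~\cite{BowditchDukes} obtained the completion constant \(1/25\), and Yu
and Feng~\cite{YuFeng} obtained \(2/25\).  Two independent papers then went
much further.  He and Cheng~\cite{HeCheng} reached \(1/5\), and Allsop,
Bowtell, Lesgourgues and Petrova~\cite{ABLP} reached \(0.231\), the best
previous value known to us.  The latter paper adapts the discharging method
with which Delcourt and Postle~\cite{DelcourtPostle} proved Nash-Williams'
conjecture, the non-partite counterpart of the problem.  The non-partite
theorem is not known to imply the partite one.

The \emph{partite minimum degree} \(\whdelta(G)\) of a tripartite graph \(G\)
is the least number of neighbors that a vertex has in a class other than its
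own.  Our main result is the following.

\begin{theorem}\label{thm:main}
Every triangle-divisible tripartite graph \(G\) with classes \(X,Y,Z\) of size
\(n\) and
\[
    \whdelta(G)\geq \frac{19n}{25}
\]
has a fractional triangle decomposition.
\end{theorem}

\begin{corollary}\label{cor:latin}
Fix \(0<\varepsilon<6/25\).  If \(n\) is large enough, then all
\(\varepsilon\)-dense partial Latin squares of order \(n\) are completable.
\end{corollary}

We do not reach the conjectured degree \(3n/4\).  Theorem~\ref{thm:main}
narrows the range for the threshold from \([0.75,0.769]\) to \([0.75,0.76]\).
Remark~\ref{rem:barrier} explains where our estimates stop.

Like~\cite{ABLP,DelcourtPostle,HeCheng}, we work with the Farkas dual, an
approach that goes back to Garaschuk~\cite{Garaschuk}.  Both~\cite{ABLP}
and~\cite{HeCheng} shift a dual weighting by vertex potentials, and we take
from He and Cheng the idea of getting the potentials from an assignment
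problem.  They match two of the classes.  We instead solve one assignment
problem on all \(3n\) vertices and allow fixed points.  This gives a packing of
directed cycles whose edges cost nothing, together with a nonnegative demand
at each vertex.  If the cycles cover every vertex, a uniform weighting of the
triangles on the cycle edges meets all demands, even at degree \(3n/4\).
Uncovered vertices create deficits, but they also leave capacity unused.  We
spend that capacity in two ways, and verify the outcome on each level set of
the demand function by a short discharging argument.

The normalization and the uniform weighting are in Section~\ref{sec:dual}.
Section~\ref{sec:routing} repairs the deficits and proves
Theorem~\ref{thm:main}, and Section~\ref{sec:completion} contains the
application to Latin squares.

\section{Dual reduction}\label{sec:dual}

Throughout, \(G=(V,E)\) is tripartite with classes \(X,Y,Z\) of size \(n\).  We
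assume that it is \emph{triangle-divisible}: each vertex \(v\) has the same
number \(d(v)\) of neighbors in each of the two other classes.  A
\emph{fractional triangle decomposition} gives nonnegative weights to the
triangles so that the weights at each edge add up to one.  We write \(N(v)\)
for the neighborhood of \(v\), and \(s^+=\max\{s,0\}\).

\begin{lemma}[Dual criterion]\label{lem:farkas}
Suppose that \(\sum_{e\in E}\varphi(e)\geq0\) for every
\(\varphi:E\to\mathbb R\) such that
\begin{equation}\label{eq:dual}
    \varphi(xy)+\varphi(yz)+\varphi(zx)\geq0
    \qquad\text{for all triangles }xyz.
\end{equation}
Then \(G\) has a fractional triangle decomposition.
\end{lemma}

\begin{proof}
A decomposition exists exactly when the all-ones vector in \(\mathbb R^E\)
lies in the cone spanned by the incidence vectors of the triangles.  If it
does not, Farkas' lemma supplies a separating functional.  This is a
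\(\varphi\) that satisfies \eqref{eq:dual} and has negative sum.
\end{proof}

Orient the edges of \(G\) from \(X\) to \(Y\), from \(Y\) to \(Z\), and from
\(Z\) to \(X\).

\begin{lemma}[Cycle gauge]\label{lem:gauge}
Let \(\varphi\) satisfy \eqref{eq:dual}.  There are a partition \(V=U\cup W\),
vertex-disjoint directed cycles covering exactly \(U\), and functions
\(c:E\to[0,\infty)\) and \(t:V\to[0,\infty)\) with the following properties.
The function \(c\) vanishes on the edges of the cycles, \(t\) vanishes on
\(W\), and
\begin{gather}
 c(xy)+c(yz)+c(zx)\geq t(x)+t(y)+t(z)
 \qquad\text{for all triangles }xyz,\label{eq:triangle}\\
 \sum_{e\in E}\varphi(e)=\sum_{e\in E}c(e)-\sum_{v\in V}d(v)t(v).
 \label{eq:total}
\end{gather}
\end{lemma}

\begin{proof}
Consider the permutations of \(V\) that either fix a vertex \(u\), at cost
zero, or send it to an out-neighbor \(v\), at cost \(\varphi(uv)\).  The
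identity is one of them.  Let \(\sigma\) be one of least total cost.  By
linear programming duality and the integrality of the bipartite matching
polytope, there are reals \(\pi_v,\rho_v\) \((v\in V)\) with
\[
 \pi_u+\rho_v\leq\varphi(uv)\quad\text{for all arcs }u\to v,
 \qquad
 \pi_v+\rho_v\leq0\quad\text{for all }v\in V,
\]
and equality holds for the arcs and the fixed points used by \(\sigma\).  Let
\(W\) be the set of fixed points and take the nontrivial cycles of \(\sigma\).
Put
\[
 c(uv)=\varphi(uv)-\pi_u-\rho_v\quad(u\to v),\qquad t(v)=-\pi_v-\rho_v .
\]
These functions are nonnegative and vanish where required.  Each triangle is a
directed cycle, so its \(c\)-weight is its \(\varphi\)-weight plus the sum of
\(t\) over its vertices.  This gives \eqref{eq:triangle}.  Each vertex \(v\)
has both in-degree and out-degree \(d(v)\), which gives \eqref{eq:total}.
\end{proof}

Fix \(\varphi\) and the objects given by Lemma~\ref{lem:gauge}.  We have to
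prove that \(\sum c(e)\geq\sum d(v)t(v)\).  Edges of the chosen cycles are
called \emph{cycle edges}.  Each cycle visits the three classes in turn.  Hence
\(W\) has the same number \(m\) of vertices in each class, and the cycle edges
between any two classes form a matching of size \(n-m\).

Let \(u\in U\), and let \(v\) lie in a different class.  Denote by \(u^v\) the
neighbor of \(u\) on its cycle that lies in the class containing neither \(u\)
nor \(v\).  Note that \((u^v)^v=u\).  When \(uv\in E\), call the ordered pair
\((u,v)\)
\[
 \text{\emph{closed} if }u^vv\in E,\qquad\text{\emph{open} if }u^vv\notin E.
\]
In particular, \((u,v)\) is closed if and only if \((u^v,v)\) is closed.

The \emph{uniform weighting} is defined as follows.  For each cycle edge
\(uu'\) and each common neighbor \(v\) of \(u\) and \(u'\), add to the triangle
\(uu'v\) the weight \(1/2\) if \(v\in U\), and the weight \(1\) if \(v\in W\).
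Let \(D(v)\) be the total weight of the triangles containing \(v\).

We next record the part of \(c\) that this weighting leaves unused.  For an
edge \(uw\) with \(u\in U\) and \(w\in W\), put
\[
 t^*(u,w)=\begin{cases}t(u^w)&\text{if }(u,w)\text{ is closed},\\
 0&\text{if }(u,w)\text{ is open},\end{cases}
 \qquad
 \begin{aligned}
 r(u,w)&=\bigl(c(uw)-t(u)-t^*(u,w)\bigr)^+,\\
 f(u,w)&=\min\{c(uw),t(u)\}.
 \end{aligned}
\]
The \emph{reserve} of the class \(Z\) is
\[
 \cR_Z=
 \sum_{\substack{z\in U\cap Z,\ w\in W\\(z,w)\text{ open}}}f(z,w)
 +\frac12\sum_{\substack{z\in U\cap Z,\ v\in U\\(v,z)\text{ open}}}c(vz)
 +\sum_{\substack{v\in U\setminus Z,\ w\in W\setminus Z\\vw\in E}}r(v,w)
 +\sum_{ww'\in E(G[W\setminus Z])}c(ww').
\]
The reserves \(\cR_X\) and \(\cR_Y\) are defined symmetrically.

\begin{lemma}[Reserves]\label{lem:reserve}
We have
\[
 \sum_{e\in E}c(e)\geq\sum_{v\in V}D(v)t(v)+\cR_X+\cR_Y+\cR_Z .
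\]
\end{lemma}

\begin{proof}
We treat the three kinds of edges separately.

For an edge \(uv\) inside \(U\), assign \(c(uv)/2\) to each of the pairs
\((u,v)\) and \((v,u)\).  The open pairs give the second sums of the three
reserves.  The closed pairs come in couples \((u,v),(u^v,v)\), one for each
contribution of weight \(1/2\) to the uniform weighting.  Since
\(c(uu^v)=0\), inequality \eqref{eq:triangle} shows that such a couple holds at
least \((t(u)+t(u^v)+t(v))/2\).

Now let \(uw\) be an edge with \(u\in U\) and \(w\in W\).  If \((u,w)\) is
open, then \(c(uw)=f(u,w)+r(u,w)\).  If it is closed, put \(u'=u^w\).  We claim
that
\[
 c(uw)+c(u'w)\geq t(u)+t(u')+r(u,w)+r(u',w).
\]
When both \(r\)-terms vanish, this is \eqref{eq:triangle}.  Otherwise, say
\(r(u,w)>0\).  Then \(c(uw)=t(u)+t(u')+r(u,w)\), while \(c(u'w)\geq r(u',w)\).
As \(t(w)=0\), the edges between \(U\) and \(W\) therefore pay for the
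contributions of weight \(1\), and for the first and third sums of the
reserves.

The edges inside \(W\) give the fourth sums.
\end{proof}

From now on, set \(q=6n/25\) and assume that \(\whdelta(G)\geq n-q\).  Then
\begin{equation}\label{eq:margin}
    \frac n2-2q=\frac q{12}.
\end{equation}
By symmetry we may concentrate on the class \(Z\).  For \(z\in U\cap Z\),
define
\[
 H(z)=\{w\in W:(z,w)\text{ is open}\},\qquad
 B(z)=\{w\in W:(z,w)\text{ is closed}\}.
\]
These sets partition \(W\cap N(z)\).  The following parameters depend on
\(z\), although the notation does not show it.  For \(C\in\{X,Y\}\), let
\[
 h_C=|H(z)\cap C|,\qquad a_C=|(W\cap C)\setminus N(z)|,
\]
and put
\begin{equation}\label{eq:parameters}
 p=h_X+h_Y,\qquad \xi=p-m,\qquad b=|B(z)|,\qquad M=p+b=2m-a_X-a_Y .
\end{equation}
All vertices of \(H(z)\cap C\) are non-neighbors of the same cycle neighbor of
\(z\).  Thus
\begin{equation}\label{eq:ranges}
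 h_C\leq q,\qquad a_C\leq q,\qquad h_C+a_C\leq m.
\end{equation}
Finally, let \(q_z=n-d(z)\leq q\), let \(k\) count the cycle edges between
\(X\) and \(Y\) with neither end in \(N(z)\), and put \(g=q-q_z+k\geq0\).

\begin{lemma}[Uniform degree]\label{lem:degree}
Every \(z\in U\cap Z\) satisfies
\[
    D(z)-d(z)\geq\frac n2-2q-\frac\xi2+\frac g2 .
\]
\end{lemma}

\begin{proof}
Let \(x\) be the cycle neighbor of \(z\) in \(X\).  The vertices \(z\) and
\(x\) have exactly \(m-a_Y-h_Y\) common neighbors in \(W\cap Y\).  In
\(U\cap Y\), the vertex \(z\) has \(q_z-a_Y\) non-neighbors and \(x\) has at
most \(q-h_Y\).  So the cycle edge \(zx\) contributes at least
\[
 (m-a_Y-h_Y)+\frac{n-m-(q_z-a_Y)-(q-h_Y)}2
 =\frac{n+m-q_z-q-a_Y-h_Y}{2}
\]
to \(D(z)\).  The other cycle edge at \(z\) contributes at least the same
expression with \(X\) in place of \(Y\).  Exactly
\(n-m-(q_z-a_X)-(q_z-a_Y)+k\) cycle edges between \(X\) and \(Y\) lie in
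\(N(z)\), and each contributes \(1/2\).  Adding these amounts and subtracting
\(d(z)=n-q_z\) gives
\[
 D(z)-d(z)\geq\frac n2-2q+(q-q_z)-\frac\xi2+\frac k2 ,
\]
which implies the lemma.
\end{proof}

\section{Routing through the uncovered vertices}\label{sec:routing}

By Lemma~\ref{lem:degree}, a vertex \(z\) can fall short only when \(H(z)\) is
large.  We compensate it with triangles \(zww'\), where \(w,w'\in H(z)\).
Where the edges \(ww'\) are missing, we use triangles \(zwv\) with \(v\in U\)
instead.  These may take weight away from another vertex of \(Z\), so they
count only when that vertex has a smaller value of \(t\).

Let \(w\in W\setminus Z\).  Whenever such a vertex is under discussion, \(C\)
denotes its class and \(C'\) denotes the other one of \(X,Y\).  Put
\[
    \omega(w)=|(W\cap C')\setminus N(w)|.
\]
Then \(w\) has at most \(q-\omega(w)\) non-neighbors in \(U\cap C'\).  If
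\(w\in H(z)\), then \(z^w\) is one of them, and \(z^w\) determines \(z\).
Hence
\begin{equation}\label{eq:capacity}
    |\{z\in U\cap Z:w\in H(z)\}|\leq q-\omega(w).
\end{equation}

For \(z\in U\cap Z\) and \(w\in H(z)\), call \(v\in U\cap C'\) a \emph{helper}
for \((z,w)\) if \((v,z)\) is open and \(vw\in E\).  The vertex \(z\) has
\(q_z-a_C\) non-neighbors in \(U\cap C\).  Consider their cycle neighbors in
\(C'\).  At most \(k\) of these are not adjacent to \(z\), at most
\(q-\omega(w)\) are not adjacent to \(w\), and all others are helpers.  So
there are at least \(\omega(w)-a_C-g\) helpers, and we can fix a set
\(S(z,w)\) of helpers with
\begin{equation}\label{eq:helpers}
    \omega(w)-a_C-g\leq|S(z,w)|\leq\omega(w).
\end{equation}

Let \(P(z)\) be the number of edges of \(G\) inside \(H(z)\).  For
\(A\subseteq U\cap Z\), define
\[
 u_A(w)=|\{z\in A:w\in B(z)\}|,\qquad
 \Gamma_A(z)=2P(z)+\sum_{w\in H(z)}\bigl(|S(z,w)|-u_A(w)\bigr)^+ .
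\]
For \(\tau\geq0\), let \(A_\tau=\{z\in Z:t(z)>\tau\}\).  This is a subset of
\(U\cap Z\), because \(t\) vanishes on \(W\).

\begin{lemma}[Routing]\label{lem:routing}
Suppose that \(0\leq\lambda_z\leq1/(2q)\) and \(\lambda_zm\leq1/2\) for all
\(z\in U\cap Z\).  Then
\[
    \cR_Z\geq\int_0^\infty\sum_{z\in A_\tau}\lambda_z\Gamma_{A_\tau}(z)\,d\tau .
\]
\end{lemma}

\begin{proof}
Let \(z\in U\cap Z\).  For each edge \(ww'\) inside \(H(z)\),
\begin{equation}\label{eq:first}
    f(z,w)+f(z,w')+c(ww')\geq t(z).
\end{equation}
This is clear if one of the \(f\)-terms equals \(t(z)\), and otherwise it is
\eqref{eq:triangle}.  For each \(w\in H(z)\) and \(v\in S(z,w)\),
\begin{equation}\label{eq:second}
    f(z,w)+c(vz)+r(v,w)\geq\bigl(t(z)-t^*(v,w)\bigr)^+ .
\end{equation}
Indeed, the left side is nonnegative, and the case \(f(z,w)=t(z)\) is clear.
If \(f(z,w)=c(zw)\), apply \eqref{eq:triangle} to \(zwv\) and use
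\(c(vw)\leq r(v,w)+t(v)+t^*(v,w)\).

Add all the inequalities \eqref{eq:first} with multiplier \(2\lambda_z\), and
all the inequalities \eqref{eq:second} with multiplier \(\lambda_z\).  We bound
the coefficients on the left.
\begin{itemize}
\item The vertex \(w\) has at most \(m-\omega(w)\) neighbors in \(H(z)\).  So
the coefficient of \(f(z,w)\) is at most
\(\lambda_z\bigl(2(m-\omega(w))+\omega(w)\bigr)\leq2\lambda_zm\leq1\).
\item The term \(c(vz)\), for an open pair \((v,z)\), has coefficient at most
\(\lambda_z\max\{h_X,h_Y\}\leq1/2\).
\item By \eqref{eq:capacity}, each of \(r(v,w)\) and \(c(ww')\) has
coefficient at most \(q\cdot2/(2q)=1\).
\end{itemize}
The left side of the sum is therefore at most \(\cR_Z\).

The right side of \eqref{eq:first} is the measure of the set of \(\tau\geq0\)
with \(z\in A_\tau\).  Call a helper \(v\in S(z,w)\) \emph{blocked} at level
\(\tau\) if \((v,w)\) is closed and \(v^w\in A_\tau\).  The right side of
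\eqref{eq:second} is the measure of the set of \(\tau\geq0\) for which
\(z\in A_\tau\) and \(v\) is not blocked.  If \(v\) is blocked, then
\(w\in B(v^w)\), and distinct helpers have distinct vertices \(v^w\).  Thus at
most \(u_{A_\tau}(w)\) members of \(S(z,w)\) are blocked.  The lemma follows.
\end{proof}

For \(A\subseteq U\cap Z\), \(z\in A\) and \(w\in H(z)\), put
\[
    y_A(z,w)=\min\{\omega(w)-a_C,\ u_A(w)\}.
\]

\begin{lemma}[Per-vertex bound]\label{lem:local}
For all \(A\subseteq U\cap Z\) and \(z\in A\),
\[
 \Gamma_A(z)\geq\xi M-pg-\sum_{w\in H(z)}y_A(z,w)+\sum_{w\in B(z)}\omega(w).
\]
\end{lemma}

\begin{proof}
Let \(F\) be the subgraph of \(G\) induced by \(H(z)\cup B(z)=W\cap N(z)\).
Edges between \(H(z)\) and \(B(z)\) cancel in the difference below, so
\[
    2P(z)\geq\sum_{w\in H(z)}d_F(w)-\sum_{w\in B(z)}d_F(w).
\]
Each vertex of \(F\) satisfies
\(m-\omega(w)-a_{C'}\leq d_F(w)\leq m-\omega(w)\).  For \(w\in H(z)\),
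inequality \eqref{eq:helpers} gives
\[
 \bigl(|S(z,w)|-u_A(w)\bigr)^+
 \geq\bigl(\omega(w)-a_C-u_A(w)\bigr)^+-g
 =\omega(w)-a_C-y_A(z,w)-g .
\]
Combining these estimates, we obtain
\[
 \Gamma_A(z)\geq\sum_{w\in H(z)}\bigl(m-a_X-a_Y-g-y_A(z,w)\bigr)
 -\sum_{w\in B(z)}\bigl(m-\omega(w)\bigr).
\]
It remains to note that \(p(m-a_X-a_Y)-bm=\xi M\), by \eqref{eq:parameters}.
\end{proof}

We now choose the multipliers \(\lambda_z\).  Define two constants, depending
only on \(m\) and \(q\), by
\[
 (\lambda_*,\gamma)=
 \begin{cases}
 \left(\dfrac1{2q},\ q-2m+\dfrac{m^2}{2q}\right)&\text{if }m\leq q/2,\\[4mm]
 \left(\dfrac1{4m},\ \dfrac q6\right)&\text{if }m>q/2.
 \end{cases}
\]
In both cases \(\gamma>0\).  For \(\kappa\geq1\) and \(0\leq a\leq q\), let
\[
 \psi(\kappa,a)=
 \left(\Bigl(\sqrt{(\kappa+1)(q-a)}-\sqrt{q+\gamma}\Bigr)^+\right)^2 .
\]
This function is nonincreasing in \(a\).

\begin{lemma}[Choice of multiplier]\label{lem:choice}
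Let \(h_X,h_Y,a_X,a_Y\) be nonnegative reals satisfying \eqref{eq:ranges}.  Put
\(p=h_X+h_Y\), \(\xi=p-m\), \(M=2m-a_X-a_Y\) and \(b=M-p\).  There is a
\(\kappa\geq1\) for which \(\lambda=\kappa\lambda_*\) satisfies
\[
    \lambda\leq\frac1{2q},\qquad\lambda m\leq\frac12,\qquad\lambda M\leq\frac12,
\]
and
\begin{equation}\label{eq:choice}
 \frac\xi2-\lambda\xi M
 +\lambda_*\bigl(\gamma b+h_X\psi(\kappa,a_X)+h_Y\psi(\kappa,a_Y)\bigr)
 \leq\frac q{12}.
\end{equation}
\end{lemma}

\begin{proof}
The statement is homogeneous, so we rescale to \(q=1\).  Note that \(b\geq0\)
and \(0\leq M\leq2m\).

\medskip\noindent
\emph{Case 1: \(m\leq1/2\).}  Take \(\kappa=1\).  Then \(\lambda=1/2\), and the
three bounds on \(\lambda\) hold.  Since \(1+\gamma=2(1-m/2)^2\), we have
\(\psi(1,0)=m^2/2\).  Using \(\xi=M-m-b\), twice the left side of
\eqref{eq:choice} is at most
\[
 \xi(1-M)+(1-2m)b+\frac{m^2M}2
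 =(M-m)(1-M)+\frac{m^2M}2-b(2m-M)\leq Q(M),
\]
where \(Q(M)=-M^2+(1+m+m^2/2)M-m\).  If \(m\leq1/4\), then \(Q\) increases on
\([0,2m]\), and so \(Q(M)\leq Q(2m)=m(1-m)^2\leq4/27\).  If
\(1/4\leq m\leq1/2\), then
\[
    Q(M)\leq\frac{(1+m+m^2/2)^2}{4}-m .
\]
The right side is convex in \(m\) and is less than \(0.161\) at both ends of
the interval.  In either range \(Q(M)<1/6\), as required.

\medskip\noindent
\emph{Case 2: \(m>1/2\).}  Take
\[
 \kappa=\begin{cases}1&\text{if }\xi\leq1/6,\\
 \min\{2m/M,\ 2m,\ 7/5\}&\text{if }\xi>1/6.\end{cases}
\]
Then \(1\leq\kappa\leq\min\{2m,7/5\}\) and \(\kappa M\leq2m\), which gives the
three bounds on \(\lambda=\kappa/(4m)\).  After multiplication by \(4m\),
inequality \eqref{eq:choice} reads
\[
 \xi(2m-\kappa M)+\frac b6+h_X\psi(\kappa,a_X)+h_Y\psi(\kappa,a_Y)\leq\frac m3 .
\]
As \(b\leq\kappa b=\kappa(M-p)\), it is enough to prove
\begin{equation}\label{eq:reduced}
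 \Bigl(\xi-\frac16\Bigr)(2m-\kappa M)
 \leq\sum_{C\in\{X,Y\}}h_C\Bigl(\frac\kappa6-\psi(\kappa,a_C)\Bigr).
\end{equation}
The function \(\psi(\kappa,0)=\kappa+13/6-2\sqrt{7(\kappa+1)/6}\) is convex in
\(\kappa\), and
\begin{equation}\label{eq:values}
 \psi(1,0)<0.1117,\qquad \psi(7/5,0)<0.2201,\qquad \psi(7/5,1/5)<0.0934 .
\end{equation}
Hence \(\psi(\kappa,0)<\kappa/6\) on \([1,7/5]\), and the right side of
\eqref{eq:reduced} is nonnegative.  If \(\xi\leq1/6\) or \(\kappa=2m/M\), the
left side is at most zero and we are done.  So assume \(\xi>1/6\), that is,
\(p>m+1/6\).  Two possibilities remain.

Suppose that \(\kappa=2m\).  Then \(m\leq7/10\), and therefore \(m\leq5p/6\).
Since \(M\geq p\), the left side of \eqref{eq:reduced} is at most
\[
 2m\Bigl(p-m-\frac16\Bigr)(1-p)\leq\frac m2\Bigl(\frac56-m\Bigr)^2
 \leq\frac{5p}{12}\Bigl(\frac56-m\Bigr)^2 .
\]
The right side is at least \(p\,(m/3-\psi(2m,0))\).  Thus we need
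\[
    \frac5{12}\Bigl(\frac56-m\Bigr)^2+\psi(2m,0)\leq\frac m3
    \qquad\text{for }\frac12\leq m\leq\frac7{10}.
\]
The left side here is convex.  By \eqref{eq:values}, it is less than \(0.159\)
at \(m=1/2\) and less than \(0.228\) at \(m=7/10\).  The inequality follows.

Suppose finally that \(\kappa=7/5\).  Then \(m\geq7/10\) and \(M\leq10m/7\), so
\(a_X+a_Y\geq4m/7\geq2/5\).  By symmetry, let \(a_X\geq1/5\).  By
\eqref{eq:values}, the right side of \eqref{eq:reduced} is at least
\[
    0.139\,h_X+0.013\,h_Y=0.013\,p+0.126\,h_X .
\]
Since \(M\geq m+\xi\), the left side is at most
\[
 \frac75\Bigl(\xi-\frac16\Bigr)\Bigl(\frac{3m}7-\xi\Bigr)
 \leq L(m):=\frac7{20}\Bigl(\frac{3m}7-\frac16\Bigr)^2 .
\]
Also \(h_X\geq p-\min\{m,1\}\), and \(p\leq2\) forces \(m<11/6\).  If
\(m\leq1\), then \(p>13/15\) and \(h_X>1/6\), so the right side exceeds
\(0.032\), whereas \(L(m)\leq L(1)<0.025\).  If \(1\leq m<11/6\), the right
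side is at least the linear function
\[
    0.013\Bigl(m+\frac16\Bigr)+0.126\Bigl(m-\frac56\Bigr).
\]
This exceeds \(0.036\) at \(m=1\) and equals \(0.152\) at \(m=11/6\).  The
convex function \(L\) is below \(0.025\) and \(0.135\) at these two points.
This proves \eqref{eq:reduced}.
\end{proof}

For each \(z\in U\cap Z\), let \(\kappa_z\) and
\(\lambda_z=\kappa_z\lambda_*\) be given by Lemma~\ref{lem:choice} for the
parameters of \(z\).  These numbers do not depend on any set \(A\), and they
meet the hypotheses of Lemma~\ref{lem:routing}.

\begin{lemma}[Global bound]\label{lem:global}
For every \(A\subseteq U\cap Z\),
\[
    \sum_{z\in A}\bigl(D(z)-d(z)+\lambda_z\Gamma_A(z)\bigr)\geq0 .
\]
\end{lemma}

\begin{proof}
Regard the summand as a charge on \(z\).  We have
\(\lambda_zp\leq\lambda_zM\leq1/2\) and \(\lambda_z\geq\lambda_*\).  By
\eqref{eq:margin} and Lemmas~\ref{lem:degree} and~\ref{lem:local}, the charge
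is therefore at least
\[
 \frac q{12}-\frac\xi2+\lambda_z\xi M
 -\lambda_z\sum_{w\in H(z)}y_A(z,w)+\lambda_*\sum_{w\in B(z)}\omega(w).
\]

Move charge as follows.  For each \(w\in W\setminus Z\), every \(z\in A\) with
\(w\in B(z)\) gives up \(\lambda_*(\omega(w)+\gamma)\).  The amount collected
is shared equally among the vertices \(z\in A\) with \(w\in H(z)\), and is
discarded if there are none.  The total charge does not increase.  By
\eqref{eq:capacity}, the new charge of \(z\) is at least
\begin{equation}\label{eq:charge}
 \frac q{12}-\frac\xi2+\lambda_z\xi M-\lambda_*\gamma b
 -\lambda_*\sum_{w\in H(z)}
 \left(\kappa_z\,y_A(z,w)-u_A(w)\,\frac{\omega(w)+\gamma}{q-\omega(w)}\right).
\end{equation}
Here \(\omega(w)<q\) for \(w\in H(z)\), again by \eqref{eq:capacity}.

We claim that the term of \(w\) in the last sum is at most
\(\psi(\kappa_z,a_C)\).  Write \(\kappa=\kappa_z\), \(a=a_C\) and
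\(y=y_A(z,w)\).  If \(y\leq0\), the term is at most zero.  Otherwise
\(u_A(w)\geq y\) and \(a+y\leq\omega(w)<q\).  Put \(j=q-a-y\), so that
\(0<j<q-a\).  The function \(s\mapsto(s+\gamma)/(q-s)\) increases on
\([0,q)\), so the term is at most
\[
 y\left(\kappa-\frac{a+y+\gamma}{q-a-y}\right)
 =(q-a-j)\left(\kappa+1-\frac{q+\gamma}{j}\right).
\]
If \((\kappa+1)(q-a)\leq q+\gamma\), this is negative.  If not, expand it as
\[
 (\kappa+1)(q-a)+(q+\gamma)-(\kappa+1)j-\frac{(q-a)(q+\gamma)}{j}.
\]
The AM--GM inequality, applied to the last two terms, bounds this by
\(\psi(\kappa,a)\).  The claim follows.

By the claim and \eqref{eq:choice}, the quantity \eqref{eq:charge} is
nonnegative for every \(z\in A\).  Hence so was the original total charge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\varphi\) satisfy \eqref{eq:dual}, and apply Lemma~\ref{lem:gauge}.
Write \(t(z)\) as the measure of \(\{\tau\geq0:z\in A_\tau\}\).
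Lemmas~\ref{lem:routing} and~\ref{lem:global} give
\[
 \sum_{z\in Z}\bigl(D(z)-d(z)\bigr)t(z)+\cR_Z
 \geq\int_0^\infty\sum_{z\in A_\tau}
 \bigl(D(z)-d(z)+\lambda_z\Gamma_{A_\tau}(z)\bigr)\,d\tau\geq0 .
\]
The same holds for \(X\) and for \(Y\).  Adding the three inequalities and
using Lemma~\ref{lem:reserve}, we get \(\sum c(e)\geq\sum d(v)t(v)\).  By
\eqref{eq:total}, the sum of \(\varphi\) is nonnegative, and
Lemma~\ref{lem:farkas} applies.
\end{proof}

\begin{remark}\label{rem:barrier}
Lemma~\ref{lem:degree} is valid for any upper bound \(q\) on the degree
deficiency.  When \(W=\varnothing\), it gives \(D(z)\geq d(z)\) for all
\(q\leq n/4\), so the entire loss in Theorem~\ref{thm:main} comes from the
uncovered vertices.  To see the limit of our estimates, take
\(h_X=h_Y=m=q/4\) and \(g=0\), with \(\omega\) identically zero.  Then the sets
\(S(z,w)\) are empty, and the largest admissible multiplier
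\(\lambda_z=1/(2q)\) yields only
\[
 D(z)-d(z)+\lambda_z\Gamma_A(z)\geq\frac n2-2q-\frac m2+\frac{m^2}q
 =\frac n2-\frac{33q}{16}.
\]
This bound is negative once \(q>8n/33\approx0.2424n\).  Sharpening
Lemma~\ref{lem:choice} alone therefore cannot give \(q=n/4\).  This is a limit
of the method, and we know of no counterexample at degree \(3n/4\).
\end{remark}

\section{Completion of partial Latin squares}\label{sec:completion}

Let \(\widehat\delta^*_{K_3}\) be the infimum of all \(\delta\) such that, for
all large \(n\), every triangle-divisible tripartite graph with classes of
size \(n\) and partite minimum degree at least \(\delta n\) has a fractional
triangle decomposition.  We use the following result.

\begin{theorem}[Barber, K\"uhn, Lo, Osthus and Taylor
{\cite[Corollary~1.6]{BKLOT}}]\label{thm:BKLOT}
For each \(\eta>0\) there is an \(n_0\) with the following property.  If
\(n\geq n_0\) and \(G\) is a triangle-divisible tripartite graph with classes
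of size \(n\) and \(\whdelta(G)\geq(\widehat\delta^*_{K_3}+\eta)n\), then the
edges of \(G\) can be partitioned into triangles.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:latin}]
Take the rows, columns and symbols of an \(\varepsilon\)-dense partial Latin
square of order \(n\) as the classes of \(K_{n,n,n}\).  Its filled cells are
edge-disjoint triangles.  Let \(G\) consist of the edges that lie in none of
them.  Removing a triangle lowers both partite degrees of each of its vertices
by one, and no vertex lies in more than \(\varepsilon n\) removed triangles.
So \(G\) is triangle-divisible and \(\whdelta(G)\geq(1-\varepsilon)n\).

Put \(\eta=6/25-\varepsilon>0\).  By Theorem~\ref{thm:main} we have
\(\widehat\delta^*_{K_3}\leq19/25\), and therefore
\[
    \whdelta(G)\geq\Bigl(\frac{19}{25}+\eta\Bigr)n
    \geq\bigl(\widehat\delta^*_{K_3}+\eta\bigr)n .
\]
For large \(n\), Theorem~\ref{thm:BKLOT} partitions the edges of \(G\) into
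triangles.  Each of these triangles places a symbol in an empty cell, and
together they complete the square.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABLP}
J.~Allsop, C.~Bowtell, T.~Lesgourgues and K.~Petrova,
\emph{Improved bounds on completion of partial Latin squares},
arXiv:2609.37877, 2026.

\bibitem{BKLOT}
B.~Barber, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Taylor,
\emph{Clique decompositions of multipartite graphs and completion of Latin
squares}, J. Combin. Theory Ser. A \textbf{151} (2017), 146--201.

\bibitem{BowditchDukes}
F.~C.~Bowditch and P.~J.~Dukes,
\emph{Fractional triangle decompositions of dense 3-partite graphs},
J. Comb. \textbf{10} (2019); arXiv:1510.08998.

\bibitem{DaykinHaggkvist}
D.~E.~Daykin and R.~H\"aggkvist,
\emph{Completion of sparse partial Latin squares},
in Graph Theory and Combinatorics (Cambridge, 1983), Academic Press, London,
1984, 127--132.

\bibitem{DelcourtPostle}
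M.~Delcourt and L.~Postle,
\emph{A proof of Nash-Williams' conjecture},
arXiv:2606.11178, 2026.

\bibitem{Garaschuk}
K.~Garaschuk,
\emph{Linear methods for rational triangle decompositions},
Ph.D. thesis, University of Victoria, 2014.

\bibitem{HeCheng}
H.~He and G.~Cheng,
\emph{Fractional triangle decompositions at partite minimum degree \(4n/5\)},
arXiv:2609.31758, 2026.

\bibitem{Wanless}
I.~M.~Wanless,
\emph{A generalisation of transversals for Latin squares},
Electron. J. Combin. \textbf{9} (2002), R12.

\bibitem{YuFeng}
S.~Yu and T.~Feng,
\emph{On the completion of \(\epsilon\)-dense partial Latin squares},
arXiv:2606.31143, 2026.

\end{thebibliography}

\end{document}
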